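\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Dir}{\mathcal{E}}
\newcommand{\Gap}{\mathrm{Gap}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Lt}{\widetilde{L}}

\begin{document}

\begin{center}
{\LARGE\bf Sharp Mixing Times for High-Dimensional\\[2mm] Bayesian Variable Selection}

\vspace{4mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the mixing time of the add--delete--swap Metropolis--Hastings algorithm for Bayesian linear regression with $n$ observations, $p$ covariates and models of size at most $s_0$. Yang, Wainwright and Jordan proved the bound $O(nps_0^2\log p)$, which was later improved to $O(nps_0\log p)$. We show that $O(p\log p)$ steps suffice once $s_0$ is at least twice the true sparsity, we remove their sparse projection condition, and we prove matching lower bounds. We also find the exact signal strength at which rapid mixing can fail. With $m\ge2$ coefficients below this threshold, the worst-case mixing time is $p^{\Theta(m)}$, even when the posterior is consistent. For nearly orthogonal designs, including independent random designs with $n\gtrsim s_0\log^3p$, the chain mixes rapidly at every signal strength. The proof of the main bound uses time reversal to compare the total descent of a trajectory with its initial energy.
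\end{abstract}

\section{Introduction}

Bayesian variable selection assigns a posterior probability to each small subset of $p$ covariates. These subsets are too numerous to list, so the posterior is usually explored by a random walk that adds, deletes or swaps one covariate at a time. The cost of the method is governed by the mixing time of this walk.

The basic guarantee is due to Yang, Wainwright and Jordan~\cite{YWJ}. They considered Zellner's $g$-prior, with $g$ polynomial in $p$, on models of size at most $s_0$. Assuming a restricted eigenvalue condition, a sparse projection condition, and a signal that is either strong or negligible, they bounded the mixing time by $O(nps_0^2\log p)$. Zhou and Chang~\cite{ZC} refined the path argument and removed one factor of $s_0$; see also Chang and Zhou~\cite{CZ}. To our knowledge, $O(nps_0\log p)$ is the best existing bound for this chain.

Other work changes the algorithm or its initialization. Zhou et al.~\cite{ZYVRR} designed an informed sampler that mixes in $O(n)$ iterations, each of which evaluates the posterior at order $p$ or more models. Pollard and Yang~\cite{PY} obtained a bound of order $(s^*)^2p\log p$, where $s^*$ is the true sparsity, for a chain that starts from a good preliminary estimate and may jump back to it. Atchad\'e~\cite{At} also studied warm starts. Chen, Sheehan and Zadik~\cite{CSZ} found the sample size at which low-temperature chains recover a binary signal. For the Gaussian spike-and-slab prior, Kumar et al.~\cite{KSTZ} gave a multistage sampler that works at every signal strength, given order $(s^*)^{3/2}$ Gaussian measurements up to logarithmic factors.

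This paper answers two questions raised in~\cite{YWJ}: whether their bound is sharp, and whether mixing can be slow at intermediate signal strength. We show that the mixing time is $O(p\log p)$ when $s_0\ge2s^*$, with no sparse projection condition, and we identify its worst-case order as a function of the sparsity, the signal size, $s_0$ and the accuracy. We then locate the signal threshold for rapid mixing, including its constant. Below it the chain can be exponentially slow, as was suspected in~\cite{YWJ}. This obstruction disappears for nearly orthogonal designs, in agreement with the simulations reported there.

Path arguments lose a factor of $n$ because they combine a spectral gap with the smallest posterior probability. A drift argument could avoid this loss, but the random walk accepts many small uphill moves that obscure its progress. Indeed, the drift function of~\cite{CZ} applies only to informed chains. We instead keep track of the steep downhill moves alone. Reversibility limits their total size, while a least-squares inequality shows that they accumulate quickly.

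Section~\ref{sec:back} describes the model and the chain. Section~\ref{sec:main} states the results and Section~\ref{sec:proofs} proves them, with some technical steps placed in the appendices. Section~\ref{sec:disc} lists what remains open.

\section{Background and problem formulation}\label{sec:back}

\subsection{The Bayesian model}

We observe $Y=X\beta^*+w$, where $X\in\mathbb{R}^{n\times p}$, $w\sim N(0,\sigma_0^2I_n)$ and $p\ge n\ge2$. A model is a set $\gamma\subseteq[p]$, and $\Phi_\gamma$ is the projection onto the span of the columns $X_\gamma$. For $s_0\ge1$, let $\M=\{\gamma:|\gamma|\le s_0\}$. As in~\cite{YWJ}, the noise precision $\phi$ has prior density $1/\phi$, the coefficients have prior $N(0,g\phi^{-1}(X_\gamma^TX_\gamma)^{-1})$, and $\gamma\in\M$ has prior weight $p^{-\kappa|\gamma|}$ with $\kappa\ge0$. The posterior on $\M$ is $\pi\propto e^{-H}$, where
\[
H(\gamma)=\frac n2\log U(\gamma)+\lambda|\gamma|,\quad
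U(\gamma)=\frac{\|Y\|^2}{g}+\|(I-\Phi_\gamma)Y\|^2,\quad
\lambda=\kappa\log p+\frac12\log(1+g).
\]
We call $H$ the energy. When $\kappa$ is bounded and $g$ is a power of $p$, the penalty $\lambda$ is of order $\log p$.

\subsection{The Metropolis--Hastings chain}

From $\gamma$, the chain proposes each single flip with probability $q(\gamma,\gamma')=1/(2p)$. It proposes each swap of an included covariate for an excluded one with probability $q(\gamma,\gamma')=1/(2|\gamma|(p-|\gamma|))$. Proposals outside $\M$ are rejected, and we regard $q$ as a symmetric kernel on $\M$ with row sums at most one. The transition probabilities are
\[
P(\gamma,\gamma')=q(\gamma,\gamma')\min\{1,\pi(\gamma')/\pi(\gamma)\},\qquad\gamma'\ne\gamma.
\]
We analyze this chain itself, without adding laziness.

\subsection{Background on mixing times}

The mixing time $\tau_\epsilon$ is the least $t$ with $\|P^t(\gamma,\cdot)-\pi\|_{TV}\le\epsilon$ for all $\gamma$. For a measure $\mu$ on $\M$, put
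\[
\Dir_\mu(f)=\sum_{\{\gamma,\gamma'\}}q(\gamma,\gamma')\min\{\mu(\gamma),\mu(\gamma')\}\,(f(\gamma)-f(\gamma'))^2.
\]
The spectral gap is $\Gap(P)=\inf_f\Dir_\pi(f)/\Var_\pi(f)$. Appendix~\ref{app:eig} shows that all eigenvalues of $P$ are at least $-3/4$ when $s_0\le p-2$. The standard spectral bounds~\cite[Chapter 12]{LP} therefore read
\begin{equation}\label{eq:spec}
\|P^t(\gamma,\cdot)-\pi\|_{TV}\le\frac{(1-\min\{\Gap(P),1/4\})^t}{2\sqrt{\pi(\gamma)}},\qquad
\tau_\epsilon\ge\Big(\frac1{\Gap(P)}-1\Big)\log\frac1{2\epsilon}.
\end{equation}

\section{Main results and their consequences}\label{sec:main}

\subsection{Assumptions}

Fix $\nu,\eta\in(0,1]$, and let $K$ be a sufficiently large constant depending only on $(\nu,\eta)$. Let $S\subseteq[p]$ be the set of influential covariates, and let $s^*=|S|$.

\paragraph{Assumption A (Signal).} $\|X\beta^*\|^2\le g\sigma_0^2\log p$ and $\|X_{S^c}\beta^*_{S^c}\|^2\le\Lt\sigma_0^2\log p$.

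\paragraph{Assumption B (Design).} $\|X_j\|^2=n$ for all $j$, and the smallest eigenvalue of $X_\gamma^TX_\gamma/n$ is at least $\nu$ whenever $|\gamma|\le s_0+s^*$.

\paragraph{Assumption C (Hyperparameters).} $g\ge K$ and $\lambda\ge K(1+\Lt)\log p$.

\paragraph{Assumption D (Model size).} $(1+2\nu^{-2}\bar\omega)s^*\le s_0\le n/(K\lambda)$, where $\bar\omega=\min\{\omega,1\}$ and
\[
\omega=\max_{|\gamma|\le s_0+1}\|(X_\gamma^TX_\gamma)^{-1}X_\gamma^TX_{S\setminus\gamma}\|_{\op}^2.
\]

For fixed $\nu$ and $\kappa$, and apart from the values of the constants, these are the assumptions of~\cite{YWJ} with two relaxations. First, the sparse projection condition is gone. For a general design, that condition is guaranteed only with a parameter $L$ of order $s_0$, which multiplies both the required penalty and the required squared signal by $s_0$. Second, $\omega$ is replaced by $\min\{\omega,1\}$, so that $s_0\ge3\nu^{-2}s^*$ always suffices. We write the set sizes $s_0+s^*$ and $s_0+1$ where~\cite{YWJ} writes $s_0$; the proof there also uses these larger sets.

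We impose no lower bound on the coefficients in $S$. Instead, define
\[
\beta_c^2=\frac{2\lambda\sigma_0^2}{\nu^2n},\qquad
S_w=\{j\in S:|\beta_j^*|^2<(1+\eta)\beta_c^2\},\qquad m=|S_w|.
\]
The high and low signal regimes of~\cite{YWJ} both correspond to $m=0$, the latter with $S=\emptyset$. Finally, put
\[
\Lambda=\frac{\|X\beta^*\|^2}{\lambda\sigma_0^2},\qquad\zeta=\frac{s_0+1}{s_0-s^*+1}.
\]
Then $\Lambda\le g$, and $\zeta\le2$ when $s_0\ge2s^*$.

\subsection{Sufficient conditions for rapid mixing}

\begin{theorem}[Upper bound]\label{thm:upper}
Under Assumptions A--D, there is $C=C(\nu,\eta)$ such that, with probability at least $1-p^{-2}$, for all $\epsilon\in(0,1/2]$,
\[
\tau_\epsilon\le C\,\zeta\,e^{3\lambda m}\,p\,\Big(\min\{s^*,\log(2+\Lambda)\}+\log\frac{s_0}\epsilon\Big).
\]
If $m=0$, then on the same event $\pi(S)\ge1-2/p$.
\end{theorem}

Since $\Lambda\le g$, this has the following immediate consequence.

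\begin{corollary}
Suppose in addition that $m=0$, $s_0\ge2s^*$ and $g\le p^{O(1)}$. Then $\tau_\epsilon=O(p\log(p/\epsilon))$. From any initial model, the iterate at any time $t\ge C'p\log p$ equals $S$ with probability at least $1-3/p$, for a suitable constant $C'$.
\end{corollary}

This improves on~\cite{YWJ} by a factor of $ns_0^2$ and on~\cite{ZC} by a factor of $ns_0$. Counted in posterior evaluations, it is also smaller than the bound for the informed sampler of~\cite{ZYVRR}. When $s_0<2s^*$ we still have $\zeta\le s_0+1$, and the improvement on~\cite{ZC} is by a factor of at least $n$.

\subsection{Matching lower bounds}

Call $(n,p,s_0,g,\kappa)$ \emph{admissible} if Assumption C holds with $\Lt=0$ and $s_0\le n/(K\lambda)$.

\begin{theorem}[Optimality]\label{thm:lower}
\leavevmode
\begin{enumerate}
\item[(a)] Under Assumptions A--D with $m=0$, with probability at least $1-p^{-2}$ we have $\tau_\epsilon\ge\frac p{12}\log(s_0/\epsilon)$ for all $\epsilon\le1/4$.
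\item[(b)] For $\nu<1$ there is $C'=C'(\nu)$ with the following property. Take admissible parameters and an integer $s\ge1$ with $3\nu^{-2}s\le s_0$ and $e^{C's}\le g(\log p)/\lambda$. Then some $(X,\beta^*)$ satisfies Assumptions A--D with $s^*=s$, $m=0$ and $\Lambda\le e^{C's}$, and has $\tau_{1/4}\ge ps/2$ with probability at least $1-p^{-2}$.
\end{enumerate}
\end{theorem}

Fix $\nu<1$, $s\le\nu^2s_0/3$ and $\Lambda_0\le g(\log p)/\lambda$. By Theorems~\ref{thm:upper} and~\ref{thm:lower}, the worst-case mixing time over instances with $m=0$, $s^*\le s$ and $\Lambda\le\Lambda_0$ is of exact order
\[
p\,\Big(\min\{s,\log(2+\Lambda_0)\}+\log\frac{s_0}\epsilon\Big).
\]
If $s_0$ grows as a power of $p$, then \emph{every} instance covered by the corollary has $\tau_{1/4}\asymp p\log p$.

\subsection{The intermediate regime}

Neither the threshold $\beta_c$ nor the exponential dependence on $m$ can be improved.

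\begin{theorem}[Slow mixing below the threshold]\label{thm:slow}
Let $0<\nu<1$ and $0<\eta\le(1-\nu)/2$. Take admissible parameters and an integer $m\ge2$ with $3\nu^{-2}m\le s_0$ and $g\log p\ge2\lambda m/\nu$. Then some $(X,\beta^*)$ satisfies Assumptions A--D, has exactly $m$ nonzero coefficients, all with $|\beta_j^*|^2=(1-\eta)\beta_c^2$, and satisfies
\[
\pi(S)\ge1-2/p\qquad\text{and}\qquad\tau_{1/4}\ge\tfrac14\exp(\eta^2\lambda m/32)
\]
with probability at least $1-p^{-2}$.
\end{theorem}

Thus, for $\lambda\asymp\log p$ and $m\ge2$ weak coefficients, the worst-case mixing time is $p^{\Theta(m)}$. For $m\asymp n/\lambda$ it is exponential in $n$. The slow example in~\cite{YWJ} relies on an untruncated prior, whereas here the prior is truncated. When $p=n$, our example also satisfies the sparse projection condition with bounded $L$; see Section~\ref{sec:slow}.

Theorem~\ref{thm:slow} applies with $\nu$ arbitrarily close to one. However, correlations of order $1/\lambda$ cannot cause slow mixing.

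\begin{theorem}[Rapid mixing at every signal strength]\label{thm:all}
There are universal constants $c_0,K,C>0$ with the following property. Suppose that Assumptions A and C hold, that $\|X_j\|^2=n$ for all $j$, that $Ks^*\le s_0\le n/(K\lambda^2)$, and that
\[
\|X_\gamma^TX_\gamma/n-I\|_{\op}\le c_0/\lambda\qquad\text{whenever }|\gamma|\le2s_0.
\]
Then, with probability at least $1-p^{-2}$,
\[
\Gap(P)\ge\frac1{Cp}\qquad\text{and}\qquad\tau_\epsilon\le Cp\,(n\lambda+\log(1/\epsilon)).
\]
\end{theorem}

A matrix of independent random signs satisfies $\|X_\gamma^TX_\gamma/n-I\|_{\op}\le\delta$ for all $|\gamma|\le2s_0$, with high probability, once $n\ge C\delta^{-2}s_0\log p$~\cite[Theorem 9.2]{FR}. The same holds for Gaussian matrices with normalized columns. For $\lambda\asymp\log p$, Theorem~\ref{thm:all} therefore applies to these designs when $n\gtrsim s_0\log^3p$. This is nearly linear in the sparsity, in contrast with the exponent $3/2$ in~\cite{KSTZ}, although the prior in that work is different.

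\section{Proofs}\label{sec:proofs}

The posterior is invariant under rescaling of $Y$, so we set $\sigma_0=1$. Write $x=X/\sqrt n$, $\Sigma=x^Tx$, $\Sigma_\gamma=x_\gamma^Tx_\gamma$ and $\theta^*=\sqrt n\beta^*$. Let $\hat\theta$ be the least-squares coefficient vector of $Y$ on $x_S$. We first choose $\xi>0$ small in terms of $(\nu,\eta)$, and then $K$ large in terms of $(\xi,\nu,\eta)$. In particular, $p$ is large, and
\[
2\log p\le\xi^2\lambda,\qquad\lambda s_0\le\xi^2n.
\]
For $\gamma\in\M$, we use the notation
\begin{gather*}
J=\gamma\setminus S,\quad M=S\setminus\gamma,\quad k=|J|,\quad d=k+|M|,\quad m_1=|M\setminus S_w|,\quad m_2=|M\cap S_w|,\\
D=U(\gamma)-U(\gamma\cup S),\qquad W=U(S)-U(\gamma\cup S).
\end{gather*}
Thus $D$ is the variation that $\gamma$ misses, and $W$ is the noise fitted by its superfluous covariates. The next two lemmas are proved in Appendices~\ref{app:noise} and~\ref{app:ls}.

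\begin{lemma}\label{lem:noise}
With probability at least $1-p^{-2}$:
\begin{enumerate}
\item[(a)] $\|\Phi_\gamma w\|^2\le16|\gamma|\log p$ whenever $|\gamma|\le2s_0$;
\item[(b)] $|U(\gamma\cup S)-n|\le\xi n$ and $W\le\xi^2\lambda k$ for all $\gamma\in\M$;
\item[(c)] $\|\hat\theta-\theta_S^*\|_\infty\le\xi\sqrt\lambda$.
\end{enumerate}
\end{lemma}

We work on this event throughout. Note that $U(\gamma)\ge(1-\xi)n$ on $\M$.

\begin{lemma}\label{lem:ls}
Let $\gamma\in\M$, and let $\gamma'$ be either $\gamma$ or $\gamma\cup\{j\}$ with $j\in M$. Then:
\begin{enumerate}
\item[(a)] $\sum_{j\in M}[U(\gamma)-U(\gamma\cup\{j\})]\ge\nu D$;
\item[(b)] $\sqrt\nu\|\hat\theta_M\|_2-\sqrt W\le\sqrt D\le\|\hat\theta_M\|_1+\sqrt W$;
\item[(c)] $\sum_{\ell\in J}[U(\gamma'\setminus\{\ell\})-U(\gamma')]\le\nu^{-1}(\frac32\bar\omega D+12W)$.
\end{enumerate}
\end{lemma}

Inequalities of this kind underlie the analysis of greedy selection and local search~\cite{SSZ,Zh,AS}, and a version of (a) appears in~\cite{YWJ}. We use their summed form, so that all useful moves contribute at once.

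\subsection{Proof of Theorem~\ref{thm:upper}}

We first reward the weak covariates. Let $\bar H(\gamma)=H(\gamma)-2\lambda|\gamma\cap S_w|$, let $\bar\pi\propto e^{-\bar H}$, and let $\bar P$ be the Metropolis chain for $\bar\pi$ with proposal $q$. If $m=0$, then $\bar P=P$. Define
\begin{gather*}
h(\gamma)=\bar H(\gamma)-\bar H(S)=\frac n2\log\frac{U(\gamma)}{U(S)}+\lambda(k-m_1+m_2),\\
u(\gamma,\gamma')=\big(h(\gamma)-h(\gamma')-2\log p\big)_+,\qquad\rho=\frac{\eta\nu^2}{1400\,\zeta p}.
\end{gather*}
Since $\zeta\le2s_0\le2p/K$, we have $p^{-2}\le\rho/8$. The next lemma says that the available descent is proportional to the height.

\begin{lemma}\label{lem:descent}
For every $\gamma\ne S$:
\begin{enumerate}
\item[(a)] $h(\gamma)\ge\eta\lambda d/4$;
\item[(b)] $\sum_{\gamma'}q(\gamma,\gamma')\min\{1,u(\gamma,\gamma')/B\}\ge\rho$ whenever $0<B\le\min\{h(\gamma),n\}$.
\end{enumerate}
Part (a) also holds with $S_w$ replaced by $\emptyset$, provided that $\nu(\theta_j^*)^2\ge2(1+\eta)\lambda$ for all $j\in S$.
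\end{lemma}

The following lemma converts available descent into an exit time.

\begin{lemma}\label{lem:exit}
Let $B\ge1$, and suppose that the inequality in Lemma~\ref{lem:descent}(b) holds at every point of $A\subset\M$. Then the chain $\bar P$ started at $\gamma\in A$ satisfies
\[
\PP_\gamma(\gamma_0,\dots,\gamma_t\in A)\le\big(\bar\pi(A)/\bar\pi(\gamma)\big)^{1/(B+1)}e^{-\rho t/8}.
\]
\end{lemma}

For $i\in\mathbb{Z}$, put $h_i=\frac n2\log(1+2^i/n)$. We say that $\gamma$ has level $i$ if $h_i<h(\gamma)\le h_{i+1}$.

\begin{lemma}\label{lem:levels}
The number $N$ of levels occupied by $\M\setminus\{S\}$ is at most
\[
C(\nu,\eta)\big(\log(2s_0)+\min\{s^*,\log(2+\Lambda)\}\big).
\]
\end{lemma}

These lemmas are proved in Sections~\ref{sec:descent} and~\ref{sec:exit} and Appendix~\ref{app:levels}. At most $p^d$ models lie at distance $d$ from $S$, so Lemma~\ref{lem:descent}(a) gives
\begin{equation}\label{eq:sum}
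\sum_{\gamma\ne S}e^{-h(\gamma)/2}\le\sum_{d\ge1}p^de^{-\eta\lambda d/8}\le2/p.
\end{equation}
In particular, $\bar\pi(S)\ge1-2/p$.

\paragraph{Hitting the true model.} Let $\gamma$ have level $i$, and take $A=\{h>h_i\}$ and $B=\min\{h_i,n\}$. We have $h_{i+1}-h_i\le B$ by concavity of the logarithm, and $B\ge1$ by Lemma~\ref{lem:descent}(a). The sum $\sum_{\gamma'\in A}e^{h_i-h(\gamma')}$ is at most $e^{h_i/2}$ by~\eqref{eq:sum}. It is also at most $|\M|\le e^n$. Hence $\bar\pi(A)/\bar\pi(\gamma)\le e^{2B}$.

By Lemma~\ref{lem:exit}, the exit time $T$ from $A$ satisfies $\PP_\gamma(T>t)\le e^{3-\rho t/8}$ for real $t\ge0$. Integrating gives $\E_\gamma e^{\rho T/16}\le1+e^3\le e^4$. At time $T$ the chain is at $S$ or at a lower level. Applying the strong Markov property at most $N$ times, we find that the hitting time $T_S$ satisfies
\begin{equation}\label{eq:hit}
\max_\gamma\PP_\gamma(T_S>t)\le e^{4N-\rho t/16}.
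\end{equation}
Thus the restriction of $\bar P$ to $\M\setminus\{S\}$ has spectral radius at most $e^{-\rho/16}$. By Cauchy interlacing, $\Gap(\bar P)\ge1-e^{-\rho/16}\ge\rho/32$.

\paragraph{Case $m=0$.} Condition on $T_S$, and apply~\eqref{eq:spec} to the chain started at $S$. This gives
\[
\|P^{2t}(\gamma,\cdot)-\pi\|_{TV}\le e^{4N-\rho t/16}+e^{-\rho t/32}.
\]
The theorem follows from Lemma~\ref{lem:levels}.

\paragraph{Case $m\ge1$.} We use the comparison argument of Holley and Stroock~\cite{HS}. Since $e^{-H}\le e^{-\bar H}\le e^{2\lambda m}e^{-H}$, comparing the unnormalized Dirichlet forms and variances gives $\Gap(P)\ge e^{-2\lambda m}\rho/32$. The values of $U$ differ by a factor of at most $1+g$, so
\begin{equation}\label{eq:pimin}
\log\big(1/\min\pi\big)\le\tfrac n2\log(1+g)+\lambda s_0+\log|\M|\le3n\lambda.
\end{equation}
Since $3n\lambda\le3p\lambda\le e^\lambda$, the theorem follows from~\eqref{eq:spec}.\qed

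\subsection{Proof of Lemma~\ref{lem:descent}}\label{sec:descent}

By Lemma~\ref{lem:noise}(c), $\nu^2\hat\theta_j^2\ge2(1+\eta/2)\lambda$ for $j\in S\setminus S_w$. Lemma~\ref{lem:ls}(b) and the Cauchy--Schwarz inequality give $D\ge(1-\xi)\nu\|\hat\theta_M\|^2-W/\xi$. Therefore
\begin{equation}\label{eq:D}
\nu D\ge2(1+\eta/3)\lambda m_1-\xi\lambda k.
\end{equation}

\paragraph{Part (a).} By~\eqref{eq:D},
\[
U(\gamma)-U(S)=D-W\ge y:=2(1+\eta/3)\lambda m_1-2\xi\lambda k.
\]
Since $|y|\le3\xi^2n$ and $|U(S)-n|\le\xi n$, we have $\frac n2\log(1+y/U(S))\ge y/2-\xi|y|$. Hence
\[
h(\gamma)\ge\tfrac\eta3\lambda m_1+\lambda m_2+(1-\xi)\lambda k-3\xi\lambda(m_1+k)\ge\eta\lambda d/4.
\]
This argument needs~\eqref{eq:D} only with $D$ in place of $\nu D$, which proves the last sentence of the lemma.

\paragraph{Part (b).} Put
\[
F=\frac{nD}{2U(\gamma)},\qquad G=\nu F+\lambda m_2,\qquad Z=F+\lambda d.
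\]
Since $U(\gamma)\le(1+\xi)n+D$, we have $F\ge D/(2(1+\xi+D/n))$. The right side increases with $D$. It is at least $\min\{D,n\}/6$, and inserting~\eqref{eq:D} gives
\begin{equation}\label{eq:F}
\nu F\ge(1+\eta/4)\lambda m_1-\xi\lambda k.
\end{equation}
Also $h(\gamma)\le D+\lambda d$, so $B\le6Z$. It therefore suffices to find a family of moves and numbers $\tilde u\le\min\{u,2Z\}$ with
\begin{equation}\label{eq:goal}
\sum q\,\tilde u\ge6\rho Z,
\end{equation}
because then $\min\{1,u/B\}\ge\tilde u/(6Z)$ for each move.

For $j\in M$ and $\ell\in J$, define the nonnegative numbers
\[
a_j=\frac{n[U(\gamma)-U(\gamma\cup\{j\})]}{2U(\gamma)},\qquad
c_\ell(\gamma')=\frac{n[U(\gamma'\setminus\{\ell\})-U(\gamma')]}{2U(\gamma)}.
\]
Then $a_j\le F$, and Lemma~\ref{lem:ls} gives
\begin{equation}\label{eq:ac}
\sum_{j\in M}a_j\ge\nu F,\qquad
\sum_{\ell\in J}c_\ell(\gamma')\le\nu^{-1}\big(\tfrac32\bar\omega F+12\xi^2\lambda k\big).
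\end{equation}
Since $\log t\ge1-1/t$ and $2\log p\le\xi^2\lambda$, the following choices satisfy $\tilde u\le\min\{u,2Z\}$:
\[
\tilde u=\begin{cases}
\lambda-c_\ell(\gamma)-\xi^2\lambda&\text{for deleting }\ell,\\
a_j-\lambda+2\lambda\mathbf 1\{j\in S_w\}-\xi^2\lambda&\text{for adding }j,\\
a_j-c_\ell(\gamma\cup\{j\})+2\lambda\mathbf 1\{j\in S_w\}-\xi^2\lambda&\text{for replacing $\ell$ by $j$}.
\end{cases}
\]

\paragraph{Case $G\le\nu^2\lambda k/16$.} By~\eqref{eq:F}, $\lambda|M|\le G+\xi\lambda k\le\lambda k$. Hence $k\ge1$ and $Z\le3\lambda k$. Since $F\le\nu\lambda k/16$, the bound~\eqref{eq:ac} gives $\sum_\ell c_\ell(\gamma)\le\lambda k/4$. Summing over all deletions from $J$, we obtain $\sum q\tilde u\ge\lambda k/(4p)\ge Z/(12p)$. This implies~\eqref{eq:goal}.

\medskip
In the remaining cases, $G>\nu^2\lambda k/16$. Then $M\ne\emptyset$. With $\xi'=16\xi/\nu^2$, inequality~\eqref{eq:F} yields
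\[
\lambda m_1\le(1-\eta/5)\nu F+\xi'G,\qquad\lambda|M|\le2G,\qquad Z\le19G/\nu^2.
\]

\paragraph{Case $\gamma$ is unsaturated.} If $|\gamma|<s_0$, we sum over all additions from $M$:
\[
\sum\tilde u\ge\nu F-\lambda m_1+\lambda m_2-\xi^2\lambda|M|\ge(\eta/5-\xi'-2\xi^2)G\ge\eta G/6.
\]
Hence $\sum q\tilde u\ge\eta\nu^2Z/(228p)$, which implies~\eqref{eq:goal}.

\paragraph{Case $\gamma$ is saturated.} If $|\gamma|=s_0$, then $k=s_0-s^*+|M|$. Thus $k\ge s_0/\zeta$, and Assumption D gives $k/|M|\ge s_0/s^*\ge2\bar\omega/\nu^2$. Summing over all pairs $(\ell,j)\in J\times M$, we obtain
\[
\sum\tilde u\ge k\nu F+2k\lambda m_2-\frac{3|M|\bar\omega F}{2\nu}-\frac{13\xi^2\lambda k|M|}\nu
\ge k\Big(\frac14-\frac{26\xi^2}\nu\Big)G\ge\frac{kG}5.
\]
All these swaps have the same proposal probability, which is at least $1/(2s_0p)$. Hence $\sum q\tilde u\ge\nu^2Z/(190\zeta p)$, which implies~\eqref{eq:goal}.\qed

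\subsection{Proof of Lemma~\ref{lem:exit}}\label{sec:exit}

The first step is a time-reversal argument of the kind used for fluctuation theorems~\cite{LS}. Let $V=\sum_{i<t}u(\gamma_i,\gamma_{i+1})$, and let $\mathcal A$ be the event that $\gamma_0,\dots,\gamma_t\in A$.

If $u(\gamma,\gamma')>0$, then $\bar P(\gamma',\gamma)e^{u(\gamma,\gamma')}=p^{-2}q(\gamma',\gamma)$. By reversibility,
\[
\sum_\gamma\bar\pi(\gamma)\bar P(\gamma,\gamma')e^{u(\gamma,\gamma')}
=\bar\pi(\gamma')\sum_\gamma\bar P(\gamma',\gamma)e^{u(\gamma,\gamma')}\le(1+p^{-2})\bar\pi(\gamma').
\]
Iterating this inequality $t$ times and using $p^{-2}\le\rho/8$, we obtain
\begin{equation}\label{eq:rev}
\E_\gamma[e^V;\mathcal A]\le e^{\rho t/8}\,\bar\pi(A)/\bar\pi(\gamma).
\end{equation}
On the other hand, every move with $u>0$ is accepted, and $e^{-z}\le1-\frac12\min\{1,z\}$ for $z\ge0$. From any state in $A$, the one-step expectation of $e^{-u/B}$ is therefore at most $1-\rho/2$. Hence
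\begin{equation}\label{eq:fwd}
\E_\gamma[e^{-V/B};\mathcal A]\le e^{-\rho t/2}.
\end{equation}
H\"older's inequality gives
\[
\PP_\gamma(\mathcal A)\le\E_\gamma[e^V;\mathcal A]^{1/(B+1)}\,\E_\gamma[e^{-V/B};\mathcal A]^{B/(B+1)}.
\]
Since $B/(B+1)\ge1/2$, the claim follows from~\eqref{eq:rev} and~\eqref{eq:fwd}.\qed

\subsection{Proof of Theorem~\ref{thm:lower}}

\paragraph{Part (a).} We have $\pi(S)\ge3/4$, and $P(\gamma,S)\le1/p$ for $\gamma\ne S$. The test function $\mathbf 1\{\gamma\ne S\}$ gives $\Gap(P)\le4/(3p)$. By~\eqref{eq:spec}, $\tau_\epsilon\ge\frac p4\log(1/\epsilon)$.

Next, let $\psi(\gamma)=\sum_{i=1}^d1/i$. Exactly $d$ flips and $k|M|$ swaps bring $\gamma$ closer to $S$. Since $k\le|\gamma|$, and $|M|\le d-1$ when $k\ge1$, the expected one-step decrease of $\psi$ is at most
\[
\frac1{2p}+\frac1{p-s_0}\le\frac3p.
\]
Starting from a model of size $s_0$ disjoint from $S$, optional stopping gives $\E T_S\ge\frac p3\log s_0$. From every state, the chain is at $S$ after $\tau_{1/4}$ steps with probability at least $1/2$, so $\E T_S\le2\tau_{1/4}$. Averaging the two lower bounds on $\tau_\epsilon$ proves (a).

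\paragraph{Part (b).} We construct an instance whose covariates must be discovered in order. Choose $a,b>0$ with $a^2+b^2=1$, $a-b\ge\sqrt\nu$ and $r:=a/b\ge2$. For orthonormal $e_0,\dots,e_{s-1}$, set
\[
x_j=ae_{j-1}-be_j\quad(j<s),\qquad x_s=e_{s-1},\qquad S=[s].
\]
The smallest singular value of $x_S$ is at least $a-b$. Take the remaining columns in the orthogonal complement of $x_S$, with restricted eigenvalue at least $\nu$ at order $2s_0$. They exist by the result on random signs quoted after Theorem~\ref{thm:all}.

Let $\theta_s^*=\sqrt{32s\lambda}/\nu$ and $\Theta=r^{s-1}\theta_s^*$. Put $\theta_j^*=\Theta r^{1-j}/a$ for $j<s$, and $\theta_j^*=0$ for $j>s$. Then $x\theta^*=\Theta e_0$, $m=0$ and $\Lambda\le e^{C's}$, and Assumptions A--D hold.

For $0\le t<s$, the vector $y_t=\sum_{i=0}^tr^ie_i$ is orthogonal to every column except $x_{t+1}$. Hence each model omitting $t+1$ satisfies
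\[
\|(I-\Phi_\gamma)x\theta^*\|\ge R_t:=\Theta/\|y_t\|,
\]
with equality for $\gamma=[t]$. Moreover, $R_{t-1}\ge2R_t$ and $R_t^2\ge24s\lambda$.

We claim that every move $[t]\to\gamma'$ with $t<s$ and $\gamma'\ne[t+1]$ raises $H$ by at least $\lambda/2$. If $\gamma'=[t]\cup\{j\}$, then $x_j$ is orthogonal to $x_{[t]}$ and to the signal. So $U$ falls by $\langle x_j,w\rangle^2\le16\log p$, and the claim holds.

Otherwise $\gamma'$ omits an element of $[t]$. By Lemma~\ref{lem:noise}(a), $\|\Phi_{\gamma'\cup S}w\|\le R_t/10$. Thus $\sqrt{D(\gamma')}\ge1.9R_t$ and $\sqrt{D([t])}\le1.1R_t$, while $W(\gamma')\le\lambda$. It follows that
\[
\frac{U(\gamma')}{U([t])}\ge1+\frac{2R_t^2}{2n+2R_t^2}\ge1+\frac{12\lambda}n.
\]
So $H$ rises by at least $3\lambda-\lambda$, and the claim holds again.

Start the chain at $\emptyset$. To reach $S$ by time $T$, it must either accept one of these uphill moves or make $s$ moves of the form $[t]\to[t+1]$. This has probability at most $Te^{-\lambda/2}+T/(2ps)$, which is less than $1/2$ for $T\le ps/2$. Since $\pi(S)\ge3/4$, part (b) follows.\qed

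\subsection{Proof of Theorem~\ref{thm:slow}}\label{sec:slow}

Let $S=[m]$, and let $\Sigma_S$ have all off-diagonal entries equal to $-(1-\nu)/(m-1)$. Its smallest eigenvalue is $\nu$. Choose the other columns as in the preceding proof. Put $\theta_j^*=\theta$ on $S$ and $\theta_j^*=0$ elsewhere, where $\nu^2\theta^2=2(1-\eta)\lambda$. Then $\|x\theta^*\|^2=\nu m\theta^2\le g\log p$, and Assumptions A--D hold. Since $\nu\theta^2\ge2(1+\eta)\lambda$, the last sentence of Lemma~\ref{lem:descent} and the summation in~\eqref{eq:sum} give $\pi(S)\ge1-2/p$.

Let $t_0=\lceil\eta m/4\rceil$. If $t=|\gamma\cap S|\le t_0$, then $(t-1)/(m-1)\le\eta/2$. Since $\langle x_j,x\theta^*\rangle=\nu\theta$ for $j\in S$, we have
\[
\|\Phi_\gamma x\theta^*\|^2=\frac{t\nu^2\theta^2}{1-(1-\nu)(t-1)/(m-1)}\le2(1-\eta/2)\lambda|\gamma|.
\]
By Lemma~\ref{lem:noise}(a), $\|\Phi_\gamma Y\|^2\le2(1-\eta/3)\lambda|\gamma|$. Therefore
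\[
H(\gamma)-H(\emptyset)\ge\lambda|\gamma|-\frac{n\|\Phi_\gamma Y\|^2}{2U(\gamma)}\ge\eta\lambda|\gamma|/4.
\]
The set $A=\{\gamma:|\gamma\cap S|=t_0\}$ thus satisfies
\[
\pi(A)/\pi(\emptyset)\le\sum_{i\ge t_0}p^ie^{-\eta\lambda i/4}\le2e^{-\eta\lambda t_0/8}.
\]
Every trajectory from $\emptyset$ to $S$ meets $A$, and $P^i(\emptyset,A)\le\pi(A)/\pi(\emptyset)$ by stationarity. Hence $P^T(\emptyset,S)\le2Te^{-\eta\lambda t_0/8}$. At $T=\tau_{1/4}$ the left side is at least $1/2$, which proves the theorem.\qed

\medskip
When $p=n$, the other columns may be taken orthonormal. For $j\notin\gamma$, the vector $(I-\Phi_\gamma)x_j$ is then a combination of columns whose coefficients have $\ell_1$-norm at most $1/\nu$. So the sparse projection condition of~\cite{YWJ} holds with $L=16\nu^{-3}$. Also $\omega\le\nu^{-2}$, so their lower bound on $s_0$ holds once $s_0\ge3\nu^{-4}m$.

\subsection{Proof of Theorem~\ref{thm:all}}

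Let $\delta=c_0/\lambda$. Lemmas~\ref{lem:noise} and~\ref{lem:ls} apply with $\nu=1/2$, and $C$ now denotes a universal constant. For $\phi>0$, define
\[
H_\phi(\gamma)=\phi U(\gamma)/2+\lambda|\gamma|,\qquad\mu_\phi\propto e^{-H_\phi}.
\]
We first prove a Poincar\'e inequality for $\mu_\phi$ and then integrate over $\phi$. The first part examines the coordinates on which two independent samples disagree. Bandeira, El Alaoui and R\"odder used such disagreement sets for Ising models; see the account in~\cite{KSTZ}.

We need the following result of Anari et al.~\cite{AJKPV}. There is a universal $a_0>0$ such that, if the multilinear extension of $\Psi:\{\pm1\}^r\to\mathbb{R}$ has $\|\nabla^2\Psi\|_{\op}\le a_0$ on the cube, then the law proportional to $e^\Psi$ satisfies
\begin{equation}\label{eq:ht}
\Var(f)\le C\sum_j\E\,\Var(f\mid\sigma_{-j})\qquad\text{for all }f.
\end{equation}
The hypothesis is unaffected by adding a linear function to $\Psi$.

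\paragraph{Step 1: Unstable models.} Given a probability measure $\mu$ on $\M$, call a move \emph{steep} if it increases $\mu$ by a factor of at least $e^{\lambda/2}$. Call $\gamma$ \emph{unstable} if its steep moves have total proposal probability at least $1/(8p)$. Let $\Dir'_\mu$ be the part of $\Dir_\mu$ that comes from flips and steep swaps. Average the inequality $f(\gamma)^2\le2(f(\gamma)-f(\gamma'))^2+2f(\gamma')^2$ over the steep moves from each unstable $\gamma$. Since $16pe^{-\lambda/2}\le p^{-2}$, this gives
\begin{equation}\label{eq:abs}
\E_\mu[f^2;\text{unstable}]\le16p\,\Dir'_\mu(f)+p^{-2}\E_\mu f^2.
\end{equation}

Let $\phi\le4$ and $F=\phi D/2$. We claim that $\gamma$ is unstable for $\mu_\phi$ if $|\gamma|>s_0/2$ or $F\ge\lambda s_0/100$. By Lemma~\ref{lem:ls}(c), the costs $\frac\phi2[U(\gamma'\setminus\{\ell\})-U(\gamma')]$, for $\ell\in J$, sum to at most $3F+48\xi^2\lambda k$.

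If $F<\lambda s_0/100$ and $|\gamma|>s_0/2$, then $k\ge s_0/4$ and this sum is at most $\lambda k/2$. So some deletion is steep.

If $F\ge\lambda s_0/100$, Lemma~\ref{lem:ls}(a) provides $j\in M$ whose addition lowers $\phi U/2$ by at least $F/(2s^*)\ge4\lambda$. This move is steep if $|\gamma|<s_0$. If $|\gamma|=s_0$, then $k\ge s_0/2$ and the costs for $\gamma'=\gamma\cup\{j\}$ sum to at most $4F$. At least half of them are at most $8F/k\le F/(4s^*)$. The corresponding swaps are steep, and their total proposal probability is at least $1/(8p)$. This proves the claim.

Finally, $H(\gamma)-H(\gamma')\ge H_\phi(\gamma)-H_\phi(\gamma')$ for $\phi=n/U(\gamma)$. If $U(\gamma)>2n$, this choice gives $F\ge n/5$. Hence every $\gamma$ with $U(\gamma)>2n$ is unstable for $\pi$.

\paragraph{Step 2: Fixed precision.} Let $\phi\in[1/4,4]$ and $\mu=\mu_\phi$. We prove that
\begin{equation}\label{eq:poin}
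\Var_\mu(f)\le Cp\,\Dir'_\mu(f).
\end{equation}
Assume $\E_\mu f=0$, and put $y=\sqrt\phi\,Y$. Given $\gamma\sim\mu$, draw a vector $b$ supported on $\gamma$ with law $N(\Sigma_\gamma^{-1}x_\gamma^Ty,\Sigma_\gamma^{-1})$. The joint density is proportional to
\[
(e^{-\lambda}/\sqrt{2\pi})^{|\gamma|}(\det\Sigma_\gamma)^{1/2}e^{-\|y-xb\|^2/2}.
\]
Let $(\gamma',b')$ be an independent copy. Write $f$ and $f'$ for $f(\gamma)$ and $f(\gamma')$.

Call $(\gamma,b)$ \emph{bad} if $|\gamma|>s_0/2$ or $\|x^T(y-xb)\|_\infty>3\sqrt\lambda$. A model that is not unstable has $|\gamma|\le s_0/2$ and $\|x^T(I-\Phi_\gamma)y\|_\infty\le2\sqrt\lambda$, since otherwise some addition would be steep. Given $\gamma$, the coordinates of $x^T(xb-\Phi_\gamma y)$ are centered Gaussian with variance at most one. So, given such a model, the pair is bad with probability at most $p^{-2}$. Let $\mathcal B$ be the event that at least one copy is bad. By independence and~\eqref{eq:abs}, applied to $f$ and to the constant function,
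\begin{equation}\label{eq:bad}
\E[f^2;\mathcal B]\le16p\,\Dir'_\mu(f)+4p^{-2}\E f^2.
\end{equation}

Let $\mathcal F$ record the unordered pairs $\{b_j,b'_j\}$. Put
\[
v=(b-b')/2,\quad\sigma_j=\mathrm{sign}(v_j),\quad A=\gamma\cup\gamma',\quad L=\{j:|v_j|>12\sqrt\lambda\},\quad A'=A\setminus L.
\]
The sets $A$ and $L$ are $\mathcal F$-measurable, and $\{|A|>s_0\}\subseteq\mathcal B$. When $|A|\le s_0$, the size constraint is inactive. The conditional law of $\sigma\in\{\pm1\}^A$ given $\mathcal F$ is then proportional to
\begin{equation}\label{eq:spin}
e^{-v^T\Sigma v}\,(\det\Sigma_\gamma\,\det\Sigma_{\gamma'})^{1/2}.
\end{equation}

Let $\mathcal G$ be generated by $\mathcal F$ and $\sigma_L$. We check that~\eqref{eq:ht} applies to $\sigma_{A'}$ given $\mathcal G$. The Hessian of the quadratic term has off-diagonal entries $-2|v_i|\Sigma_{ij}|v_j|$ and zero diagonal. Its norm is at most $288\lambda\delta=288c_0$.

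The nonzero mixed second differences of $\log\det\Sigma_\gamma$ are $\pm\log(1-\varrho_{ij}^2)$, where $\varrho_{ij}$ is the partial correlation of $x_i$ and $x_j$ given $\gamma\setminus\{i,j\}$. Fix $i$, and let $\Gamma=\gamma\setminus\{i\}$. For $j\in\Gamma$, the number $-\varrho_{ij}$ is a normalized entry of $\Sigma_{\Gamma\cup\{i\}}^{-1}$. For $j\notin\Gamma$, the number $\varrho_{ij}$ is a normalized entry of the Schur complement of $\Sigma_\Gamma$ in $\Sigma_A$. Both matrices are within $2\delta$ of the identity in operator norm, so $\sum_{j\ne i}\varrho_{ij}^2\le C\delta^2$. The determinant terms therefore have Hessian norm at most $C\delta^2$.

Thus~\eqref{eq:ht} applies when $c_0$ is small. Since $(\mathcal F,\sigma_{-j})$ determines $\gamma\setminus\{j\}$, we obtain
\begin{equation}\label{eq:cond}
\E\big[\Var(f\mid\mathcal G);|A|\le s_0\big]\le C\sum_j\E\,\Var(f\mid\gamma\setminus\{j\})\le Cp\,\Dir'_\mu(f).
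\end{equation}

Next we show that $\PP(\mathcal B\mid\mathcal G)\ge1/2$ when $|A|\le s_0$ and $L\ne\emptyset$. Let $V=v_L^T\Sigma_{L,A'}v_{A'}$. Outside $\mathcal B$ we have $\|\Sigma v\|_\infty\le3\sqrt\lambda$, and so
\[
(1-\delta)\|v_L\|^2+V\le v_L^T(\Sigma v)_L\le3\sqrt\lambda\|v_L\|_1\le\|v_L\|^2/4.
\]
In particular, $V\le-\|v_L\|^2/2$ outside $\mathcal B$.

Let $\E_0$ denote expectation under the law on $\sigma_{A'}$ obtained from~\eqref{eq:spin} by deleting the coordinates in $L$. This law is symmetric under $\sigma\mapsto-\sigma$, so $\E_0V=0$ and $\E_0e^{-2V}\ge1$. Relative to it, the law given $\mathcal G$ has density proportional to $e^{-2V}$ times a factor in $[2^{-|L|},1]$. Indeed, each additional column multiplies a determinant by a number in $[1-\delta,1]$.

The function $V$ is linear in $\sigma_{A'}$, with coefficient vector of norm at most $12\delta\sqrt\lambda\|v_L\|$. By~\eqref{eq:ht}, its variance under every exponential tilt of $\E_0$ by $V$ is at most $C\delta^2\lambda\|v_L\|^2$. Integrating twice gives $\E_0e^{-4V}\le e^{\|v_L\|^2/2}$. Hence
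\[
\PP(V\le-\|v_L\|^2/2\mid\mathcal G)\le2^{|L|}e^{-\|v_L\|^2}\E_0e^{-4V}\le(2e^{-72\lambda})^{|L|}\le1/2,
\]
as claimed.

We now combine the cases. If $|A|\le s_0$ and $L=\emptyset$, then $f$ and $f'$ have the same law given $\mathcal G$, so
\[
\E[(f-f')^2\mid\mathcal G]\le4\Var(f\mid\mathcal G).
\]
If $|A|\le s_0$ and $L\ne\emptyset$, then $\PP(\mathcal B\mid\mathcal G)\ge1/2$ implies
\[
\E[f^2\mid\mathcal G]\le5\Var(f\mid\mathcal G)+4\E[f^2;\mathcal B\mid\mathcal G].
\]
These two events and $\{|A|>s_0\}$ are invariant under exchanging the copies. Therefore
\[
2\E f^2=\E(f-f')^2\le20\,\E\big[\Var(f\mid\mathcal G);|A|\le s_0\big]+16\,\E[f^2;\mathcal B].
\]
Together with~\eqref{eq:bad} and~\eqref{eq:cond}, this proves~\eqref{eq:poin}.

\paragraph{Step 3: Integrating over the precision.} Apply~\eqref{eq:poin} to $f=U$. If adding $j$ to $\gamma$ lowers $U$ by $t$, then
\[
\min\{\mu(\gamma),\mu(\gamma\cup\{j\})\}\,t^2=\mu(\gamma\cup\{j\})\min\{1,e^{\lambda-\phi t/2}\}\,t^2\le C\lambda^2\mu(\gamma\cup\{j\}).
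\]
So flips contribute at most $Cs_0\lambda^2$ to $p\,\Dir'_\mu(U)$. Steep swaps contribute at most $Cp\sup_{t\ge\lambda/2}t^2e^{-t}\le C$. Hence $\Var_{\mu_\phi}(U)\le Cs_0\lambda^2$ for $\phi\in[1/4,4]$.

The posterior $\pi$ is the marginal of the joint law proportional to $\phi^{n/2-1}e^{-H_\phi(\gamma)}$. Condition this law on $\phi\in[1/4,4]$, and let $\tilde\pi$ be the resulting law of $\gamma$. The negative log-density of $\phi$ has second derivative
\[
(n/2-1)/\phi^2-\Var_{\mu_\phi}(U)/4\ge n/64.
\]
Also $\partial_\phi\E_{\mu_\phi}f=-\mathrm{Cov}_{\mu_\phi}(f,U)/2$. The Poincar\'e inequality for strongly log-concave densities~\cite{BL} and the Cauchy--Schwarz inequality give
\[
\Var(\E_{\mu_\phi}f)\le(Cs_0\lambda^2/n)\,\E\,\Var_{\mu_\phi}(f)\le\E\,\Var_{\mu_\phi}(f).
\]
By~\eqref{eq:poin} and concavity of the minimum, it follows that $\Var_{\tilde\pi}(f)\le Cp\,\Dir_{\tilde\pi}(f)$.

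Before conditioning, $\phi U(\gamma)$ is $\chi_n^2$ given $\gamma$. So $\tilde\pi$ is proportional to $\pi$ times a function that is at most $1$ everywhere and at least $1/2$ on $\{U\le2n\}$. If $\E_{\tilde\pi}f=0$, we conclude that $\E_\pi[f^2;U\le2n]\le Cp\,\Dir_\pi(f)$. The remaining models are unstable for $\pi$, so~\eqref{eq:abs} gives $\Var_\pi(f)\le\E_\pi f^2\le Cp\,\Dir_\pi(f)$. This is the bound on the gap. The bound on the mixing time follows from~\eqref{eq:spec} and~\eqref{eq:pimin}.\qed

\section{Discussion}\label{sec:disc}

Above the threshold $\beta_c$, the uninformed random walk mixes after proposing each flip only logarithmically many times, and this rate is optimal. Posterior consistency already holds when the squared coefficients exceed $\nu\beta_c^2$ by a fixed factor, as Lemma~\ref{lem:descent} shows. Between these two thresholds, the posterior identifies the true model but the chain may need exponential time to find it.

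Some questions remain. We have not shown that the factor $\zeta$ is sharp when $s_0$ is close to $s^*$. Theorem~\ref{thm:all} gives a relaxation time of order $p$, but its mixing bound contains a factor $n\lambda$ that may be removable. Designs whose restricted isometry constant tends to zero more slowly than $1/\lambda$ fall between Theorems~\ref{thm:slow} and~\ref{thm:all}. Finally, as in~\cite{YWJ}, we require $\lambda/\log p$ to exceed a large constant.

\appendix

\section{Proof of Lemma~\ref{lem:noise}}\label{app:noise}

Use the bounds $\PP(\chi_r^2\ge16r\log p)\le(\sqrt2p^{-4})^r$ and $\PP(|\chi_n^2-n|>\xi n/2)\le2e^{-\xi^2n/32}$. By a union bound, with probability at least $1-p^{-2}$, part (a) holds and
\[
\|(\Phi_{S\cup J}-\Phi_S)w\|^2\le16|J|\log p,\quad
\|\Sigma_S^{-1}x_S^Tw\|_\infty^2\le\frac{16\log p}\nu,\quad
\big|\|w\|^2-n\big|\le\frac{\xi n}2
\]
for all $J\subseteq S^c$ with $|J|\le s_0$.

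By Assumption A, $W\le(32k+2\Lt)\log p\le\xi^2\lambda k$ if $k\ge1$, and $W=0$ if $k=0$. Also $\|Y\|^2/g\le2\log p+4n/g$, and
\[
\big|\|(I-\Phi_{\gamma\cup S})Y\|-\|w\|\big|\le\sqrt{32s_0\log p}+\sqrt{\Lt\log p}.
\]
For large $K$, these bounds give (b). Finally, $\|\hat\theta-\theta_S^*\|_\infty\le(4+\Lt^{1/2})\sqrt{(\log p)/\nu}$, which gives (c).\qed

\section{Proof of Lemma~\ref{lem:ls}}\label{app:ls}

Let $T=\gamma\cup S$ and $r_\gamma=(I-\Phi_\gamma)Y$. Adding $j$ lowers $U$ by $\langle x_j,r_\gamma\rangle^2/\|(I-\Phi_\gamma)x_j\|^2\ge\langle x_j,r_\gamma\rangle^2$. The sum of these lower bounds over $j\in M$ is $\|x_T^Tr_\gamma\|^2\ge\nu\|\Phi_Tr_\gamma\|^2=\nu D$. This proves (a).

Let $b$ be the least-squares coefficient vector of $Y$ on $x_{\gamma'}$. Then
\[
x(b-\hat\theta)=(\Phi_T-\Phi_S)Y-(\Phi_T-\Phi_{\gamma'})Y
\]
has norm at most $\sqrt W+\sqrt D$. By Assumption B,
\begin{equation}\label{eq:coef}
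\nu\big(\|b_J\|^2+\|\hat\theta_{S\setminus\gamma'}\|^2\big)\le(\sqrt D+\sqrt W)^2.
\end{equation}
Taking $\gamma'=\gamma$ gives the first inequality in (b). For the second, write $Y=x_S\hat\theta+r_S$ and note that $\|\Phi_Tr_S\|^2=W$. Then
\[
\sqrt D=\|(\Phi_T-\Phi_\gamma)(x_M\hat\theta_M+r_S)\|\le\|\hat\theta_M\|_1+\sqrt W.
\]

The same decomposition of $Y$ gives $\|b_J\|\le\sqrt\omega\|\hat\theta_{S\setminus\gamma'}\|+\sqrt{W/\nu}$. Combine this with~\eqref{eq:coef} if $\omega<1$, and use~\eqref{eq:coef} directly if $\omega\ge1$. In both cases,
\[
\nu\|b_J\|^2\le(\sqrt{\bar\omega D}+2\sqrt W)^2\le\tfrac32\bar\omega D+12W.
\]
Setting $b_\ell$ to zero increases the residual sum of squares by $b_\ell^2$. Hence $U(\gamma'\setminus\{\ell\})-U(\gamma')\le b_\ell^2$, and (c) follows.\qed

\section{Proof of Lemma~\ref{lem:levels}}\label{app:levels}

Put $z=n(e^{2h(\gamma)/n}-1)$, so that $\gamma$ has level $i$ exactly when $2^i<z\le2^{i+1}$. By Lemma~\ref{lem:descent}(a), $z\ge\eta\lambda/2$. So $O(\log(2s_0/\eta))$ levels cover all models with $z<40\lambda s_0$.

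Write $e^{2\lambda(k-m_1+m_2)/n}=1+t$, where $|t|\le8\lambda s_0/n$. Then $z=nt+(1+t)n(D-W)/U(S)$, and hence
\[
D/2-10\lambda s_0\le z\le2D+10\lambda s_0.
\]
For $z\ge40\lambda s_0$, this gives $3z/8\le D\le5z/2$ and $W\le D/9$. By Lemma~\ref{lem:noise}(a),
\[
D\le\|\Phi_{\gamma\cup S}Y\|^2\le2\lambda\Lambda+64s_0\log p.
\]
These models therefore occupy $O(\log(2+\Lambda))$ levels.

For the other bound, Lemma~\ref{lem:ls}(b) shows that the same models satisfy
\[
c\sqrt\nu\|\hat\theta_M\|_\infty\le\sqrt z\le C\|\hat\theta_M\|_1
\]
with universal constants $c,C$. Let $t_1\ge\dots\ge t_{s^*}$ be the values $|\hat\theta_j|$ in decreasing order, and let $T_j=\sum_{l\ge j}t_l$. If $j$ is the first missing index in this order, then $\sqrt z$ is within a factor $C(\nu)$ of some $y\in[t_j,T_j]$.

Let $l\ge j$ be the last index with $T_l\ge y$. Then $T_l=t_l+T_{l+1}\le2y$. So $\sqrt z$ is within a factor $2C(\nu)$ of one of the $s^*$ numbers $T_l$. These models therefore occupy at most $C'(\nu)s^*$ levels.\qed

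\section{The smallest eigenvalue}\label{app:eig}

Write $P=(P_1+P_2)/2$, where $P_1$ uses flips and $P_2$ uses swaps. The kernel $\min\{a,b\}$ is positive semidefinite on $[0,\infty)$; compare the analysis of independence samplers in~\cite{Liu}. For a fixed set $\Gamma$, put $\pi_j=\pi(\Gamma\cup\{j\})$ and $f_j=f(\Gamma\cup\{j\})$ for $j\notin\Gamma$. Then
\[
\sum_{j\ne\ell}\min\{\pi_j,\pi_\ell\}f_jf_\ell\ge-\sum_j\pi_jf_j^2.
\]
Sum over $|\Gamma|=t-1$ and divide by $t(p-t)$. Since holding probabilities are nonnegative, $P_2\succeq-I/(p-t)$ on models of size $t\ge1$. Also $P_2$ fixes the empty model, and $P_1\succeq-I$. Hence $P\succeq-\frac34I$ when $s_0\le p-2$.\qed

\end{document}
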